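\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}

\title{Peabodies of Constant Width Around Every Finite Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Every set of diameter $2$ in Euclidean space lies in a body of constant width $2$, but the usual proofs of this classical fact say little about the shape of that body. In the plane, a finite set can be completed with finitely many circular arcs. From dimension three on, concrete bodies of constant width are much harder to find. A general reference is the book \cite{MMO}.

Arelio, Montejano and Oliveros \cite{AMO} completed the regular tetrahedron with spherical caps and envelopes of spheres centered on confocal conics. They called the resulting bodies peabodies, and indicated how to adapt the construction to Reuleaux polyhedra. Later they found a peabody around the regular $4$-simplex and suggested that it is the only one of its kind \cite{AMO4}. Other concrete examples in $\R^3$ are the Meissner polyhedra, which are dense \cite{MR,Hy}, and the symmetric bodies with elliptic edges of \cite{MFR}. In $\R^4$ there is an analogue of a Meissner body \cite{MRR}. In arbitrary dimension there are the dimension-raising procedure of \cite{LO} and the bodies of \cite{ABNPR}. Suitable projections of the latter have the symmetries of the simplex \cite{ABPR}, though already in $\R^3$ they have singular edges. To our knowledge, no peabody around a regular simplex was known beyond dimension four, and no dense family with such a finite description was known beyond dimension three.

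Our aim is to remove the restrictions on both the dimension and the initial configuration. We prove that \emph{for every $n\geq2$, every finite subset of $\R^n$ of diameter at most $2$ lies in a peabody of constant width $2$} (Theorem \ref{main}). The peabody is obtained in finitely many steps, and it is singular only at those points where every completion must be singular. It follows that smooth peabodies are dense among all bodies of constant width.

Several of the tools are classical. Balls are represented by vectors as in Lie sphere geometry \cite{C}, and Moreau's proximal map \cite{Mo} is used to pair them. The idea of completing a set along a finite cover comes from the generalized B\"uckner completion of Moreno and Schneider \cite{MS}, which was applied to approximation in \cite{BS}. Here it is carried out on polyhedral cones, and this is what keeps the centers of the balls on confocal quadrics. The singular points of general completions were studied by Falconer \cite{F} and Schulte \cite{S}.

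In Section 2 we define confocal pea pods and peabodies in $\R^n$. In Section 3 we show that a single self-dual function provides a confocal pair of peas in every direction, and in Section 4 we construct such functions and prove the main theorem. Section 5 gives an explicit peabody around the regular simplex of any dimension, with all its symmetries and smooth except at the vertices. There we also prove, for all $n\geq4$, the uniqueness suggested in \cite{AMO4}. Finally, in Section 6 we ask whether the symmetries of an arbitrary finite set can always be kept. The answer is negative for every $n\geq 4$; for $n=3$ we leave the question open.

\section{Confocal Pea Pods in $\R^n$}

Throughout, $n\geq 2$ and all bodies of constant width have width $2$. We will use the following standard facts about such a body $K$; see \cite{MMO}. Its support function satisfies $h_K(\theta)+h_K(-\theta)=2$ for every unit vector $\theta$. It has exactly one \emph{diameter} (chord of length $2$) parallel to $\theta$. The endpoints of this diameter are the unique support points in the directions $\pm\theta$, and they depend continuously on $\theta$. Finally, $K$ contains every point that is within distance $2$ of all points of $K$. A boundary point is \emph{singular} if it lies on more than one support hyperplane, and $K$ is \emph{smooth} if it has no singular points.

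We write the points of $\R^{n+1}$ as $z=(x,r)$, $z'=(x',r')$, and so on, with $x\in\R^n$, and call $r$ the \emph{height} of $z$. A point $z$ with $r\leq1$ is a \emph{pea}. It stands for the closed ball $B(z)$ with center $x$ and radius $1-r$. The largest distance between a point of $B(z)$ and a point of $B(z')$ is $|x-x'|+2-r-r'$, which is at most $2$ exactly when $|x-x'|\leq r+r'$. We will often use the identity
\begin{equation}\label{id}
(r+r')^2-|x-x'|^2=2r^2+2r'^2-|z-z'|^2 .
\end{equation}

\begin{defn}
A \emph{pea pod} is a nonempty set of peas. It is \emph{polyhedral} if it has the form $\{z\in\Pi : |x|^2-r^2=\ell(z)\}$, where $\Pi$ is a convex polyhedron of any dimension and $\ell$ is an affine function. Two pods $P,P'$ are \emph{confocal} if
\begin{equation}\label{conf}
|x-x'|=r+r'\qquad\text{for all } z\in P,\ z'\in P'.
\end{equation}
\end{defn}

Equation \eqref{conf} is the relation proved in \cite[Theorem 3.3]{AMO} for confocal pea pod devices. The next lemma shows that this relation alone forces the centers to lie on quadrics.

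\begin{lema}\label{orth}
Let $P,P'$ be confocal pods with affine hulls $A,A'\subset\R^{n+1}$.
\begin{enumerate}[a)]
\item The direction spaces of $A$ and $A'$ are orthogonal.
\item If $A$ is not parallel to the $r$-axis, then each center of $P'$ is a focus of a quadric of revolution, possibly degenerate, containing all the centers of $P$.
\item If $A$ is parallel to the $r$-axis, then the peas of $P'$ have equal radii, and their centers lie on a sphere around each center of $P$.
\end{enumerate}
\end{lema}

\begin{proof}
Square \eqref{conf} for the four pairs formed by $z_1,z_2\in P$ and $z_1',z_2'\in P'$. The alternating sum of these equations is $(z_1-z_2)\cdot(z_1'-z_2')=0$, which gives a). In case b), the height is an affine function $r(x)$ on $A$, and $|x-x'|=r(x)+r'$ is a focus--directrix equation. In case c), $r'$ is constant on $A'$ by a), and \eqref{conf} gives the spheres.
\end{proof}

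For $z\in P$ and $z'\in P'$ with $x\neq x'$, let $\theta=(x-x')/|x-x'|$ and
\[\phi(z,z')=x+(1-r)\theta\in B(z),\qquad \phi(z',z)=x'-(1-r')\theta\in B(z').\]
By \eqref{conf}, $\phi(z,z')-\phi(z',z)=2\theta$. We call the segment between these two points a \emph{chord} of the pair $P,P'$. As in \cite{AMO}, the two sets swept out by the endpoints are the \emph{wedge-pod surfaces} of the pair. Two confocal conics in $\R^3$ give pieces of Dupin cyclides, and if $P'$ is a single pea then $\phi(z,z')$ moves on a sphere.

\begin{defn}\label{defpea}
A body of constant width is a \emph{peabody} if its diameters are exactly the chords of finitely many confocal pairs of pods. In particular, its boundary is a finite union of wedge-pod surfaces.
\end{defn}

The bodies of \cite{AMO} satisfy this definition, each spherical cap coming from a pair in which one pod is a single vertex. The peabodies constructed below will also have polyhedral pods and will contain all their peas.

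\section{Pea Pod Potentials}

Instead of fitting wedge-pod surfaces together one at a time, we will obtain all of them from one function. A convex function with values in $\R\cup\{+\infty\}$ is \emph{polyhedral} if its epigraph is a nonempty convex polyhedron. Such a function is continuous on the closed set where it is finite.

\begin{defn}
A \emph{potential} is a function $\psi\colon\R^{n+1}\to\R\cup\{+\infty\}$ such that $\psi(z)-|z|^2$ is a polyhedral convex function and
\begin{equation}\label{dual}
\psi(z)=\sup_{z'}\big(|z-z'|^2-\psi(z')\big)\qquad\text{for every } z .
\end{equation}
\end{defn}

In particular,
\begin{equation}\label{ineq}
\psi(z)+\psi(z')\geq|z-z'|^2 \qquad\text{for all } z,z'.
\end{equation}
We call $z$ and $z'$ \emph{opposite} if equality holds in \eqref{ineq}.

\begin{lema}\label{prox}
Let $\psi$ be a potential.
\begin{enumerate}[a)]
\item For every $d\in\R^{n+1}$ there are opposite points $z(d),z'(d)$, depending continuously on $d$, with $z(d)-z'(d)=d$.
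\item The function $\psi$ is nonnegative and vanishes at exactly one point $c$, called its \emph{center}. If $z,z'$ are opposite, then $(z-c)\cdot(z'-c)\leq0$.
\end{enumerate}
\end{lema}

\begin{proof}
Put $f(z)=\psi(z)-|z|^2$, so that \eqref{dual} becomes $f(z')=\sup_y(-2y\cdot z'-f(y))$. Let $z=z(d)$ be the minimizer of the strictly convex function $f(z)+|z-d|^2$. The map $d\mapsto z(d)$ is a proximal map, and hence is $1$-Lipschitz \cite{Mo}. With $z'=z-d$, the condition for a minimum is
\[f(y)\geq f(z)-2z'\cdot(y-z)\qquad\text{for all } y.\]
So the supremum defining $f(z')$ is attained at $y=z$. This says that $z$ and $z'$ are opposite, and proves a).

The point $c=z(0)$ is opposite to itself, so $\psi(c)=0$. By \eqref{ineq}, $\psi(z)\geq|z-c|^2$ for every $z$. For opposite points we get $|z-z'|^2\geq|z-c|^2+|z'-c|^2$, which completes b).
\end{proof}

To a potential $\psi$ we associate the set
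\[Z(\psi)=\{z=(x,r) : r\geq0,\ \psi(z)=2r^2\}.\]
By \eqref{id} and \eqref{ineq},
\begin{equation}\label{compat}
|x-x'|\leq r+r'\qquad\text{for all } z,z'\in Z(\psi),
\end{equation}
with equality exactly when $z$ and $z'$ are opposite. The next theorem, which is the key step of the paper, says that equality occurs in every direction.

\begin{teo}\label{direction}
Let $\psi$ be a potential whose center has height $\rho>0$, and suppose there is a number $T$ such that $\psi(z)=+\infty$ whenever $r>T$. Then for every unit vector $\theta\in\R^n$ there are $z,z'\in Z(\psi)$ with $r,r'>0$ and $x-x'=(r+r')\theta$.
\end{teo}

\begin{proof}
Note that $T\geq\rho>0$. For $(\lambda,\delta)\in[0,2T]\times[-T,T]$, let $z,z'$ be the opposite points given by Lemma \ref{prox} for $d=(\lambda\theta,\delta)$. Thus $x-x'=\lambda\theta$, $r-r'=\delta$ and $r,r'\leq T$. Write $s_+=\max(s,0)$ and consider the continuous functions
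\[F_1(\lambda,\delta)=\lambda-r_+-r'_+,\qquad F_2(\lambda,\delta)=\psi(z')\,(r_+)^2-\psi(z)\,(r'_+)^2 .\]
We have $F_1\leq0$ for $\lambda=0$ and $F_1\geq0$ for $\lambda=2T$. If $\delta=-T$, then $r\leq0$ and so $F_2\leq0$. If $\delta=T$, then $r'\leq0$ and so $F_2\geq0$. By the Poincar\'e--Miranda theorem \cite{K}, two continuous functions with these signs on the sides of a rectangle have a common zero. Let us fix one.

We claim that $r,r'>0$ there. If both $r,r'\leq0$, then $F_1=0$ gives $x=x'$. Hence $(z-c)\cdot(z'-c)\geq(r-\rho)(r'-\rho)>0$, contrary to Lemma \ref{prox}. If $r>0\geq r'$, then $F_2=0$ gives $\psi(z')=0$. So $z'$ is the center and $r'=\rho>0$, a contradiction. The case $r'>0\geq r$ is symmetric.

Consequently $\lambda=r+r'$, and $\psi(z)=kr^2$, $\psi(z')=kr'^2$ for some $k$. Since $z$ and $z'$ are opposite,
\[k(r^2+r'^2)=\lambda^2+\delta^2=(r+r')^2+(r-r')^2=2(r^2+r'^2).\]
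Therefore $k=2$, and both points belong to $Z(\psi)$.
\end{proof}

\section{Assembling a Peabody Around a Finite Set}

\subsection{The Peabody of a Potential}

\begin{lema}\label{assemble}
Let $\psi$ be as in Theorem \ref{direction}, and suppose that $r\leq1$ on $Z(\psi)$. Then
\[K(\psi)=\conv\bigcup_{z\in Z(\psi)}B(z)\]
is a peabody with polyhedral pods. If $x$ is a singular point of $K(\psi)$, then $(x,1)\in Z(\psi)$.
\end{lema}

\begin{proof}
The set $Z(\psi)$ is closed, and by \eqref{compat} it is bounded, so $K=K(\psi)$ is compact. By \eqref{compat}, the diameter of $K$ is at most $2$. By Theorem \ref{direction}, $K$ contains in each direction a segment $\phi(z,z')\phi(z',z)$ of length $2$, where $z,z'\in Z(\psi)$ are opposite. Hence $K$ has constant width, and these segments are all its diameters.

Next we sort the opposite pairs into finitely many pods. Let $E$ be the epigraph of $f(z)=\psi(z)-|z|^2$. The function
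\[\beta\big((z,u),(z',u')\big)=u+u'+2z\cdot z'\]
is affine in each argument, and by \eqref{ineq} it is nonnegative on $E\times E$. Let $z,z'\in Z(\psi)$ be opposite. Let $F$ and $F'$ be the faces of $E$ that contain $(z,f(z))$ and $(z',f(z'))$ in their relative interiors. A nonnegative affine function on a convex set that vanishes at a relative interior point vanishes identically. Applying this to one argument of $\beta$ and then to the other, we get $\beta=0$ on $F\times F'$.

Let $\Pi,\Pi'$ be the projections of $F,F'$ to $\R^{n+1}$. By \eqref{ineq}, the vanishing of $\beta$ implies that $F$ and $F'$ lie in the graph of $f$, and that every point of $\Pi$ is opposite to every point of $\Pi'$. In particular, $f$ is affine on $\Pi$ and on $\Pi'$. The equation $\psi(z)=2r^2$ can be written as $|x|^2-r^2=-f(z)$. So $Z(\psi)\cap\Pi$ and $Z(\psi)\cap\Pi'$ are polyhedral pods, and they are confocal. All their chords lie in $K$ and are therefore diameters. As $E$ has finitely many faces, $K$ is a peabody.

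Finally, every boundary point of $K$ is of the form $\phi(z,z')$, and so lies on a ball $B(z)\subset K$ with $z\in Z(\psi)$. If the point is singular, this ball must have radius zero.
\end{proof}

\subsection{Constructing a Potential}

\begin{lema}\label{complete}
Let $z_i=(x_i,r_i)$, $1\leq i\leq m$, satisfy $|x_i-x_j|\leq r_i+r_j$ for all $i,j$. Let
\[D=\{z:\eta_k\cdot z\leq b_k\text{ for all }k\}\]
be a polyhedron that contains all the $z_i$, and suppose that $\eta_k\cdot\eta_l\geq0$ for all $k,l$. Then there is a potential $\psi$ with center in $\conv\{z_1,\dots,z_m\}$ such that $\psi(z_i)\leq2r_i^2$ for all $i$ and $\psi=+\infty$ outside $D$.
\end{lema}

\begin{proof}
\emph{The center.} We argue as in the usual proof of Kirszbraun's theorem. Let $c$ minimize $\max_i(|z-z_i|^2-2r_i^2)$, and let $\mu$ be the minimum value. Then $c$ is a convex combination $\sum t_iz_i$ of points for which the maximum is attained. By \eqref{id},
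\[\mu=\sum_it_i\big(|c-z_i|^2-2r_i^2\big)=\frac12\sum_{i,j}t_it_j\big(|z_i-z_j|^2-2r_i^2-2r_j^2\big)\leq0 .\]
Thus $y_i=z_i-c$ satisfies $|y_i|^2\leq2r_i^2$ for every $i$. Note also that $c\in D$.

\smallskip\noindent\emph{A self-dual cone.} On $\R^{n+1}\times\R\times\R$ consider the symmetric bilinear form
\[\langle(y,a,u),(y',a',u')\rangle=2y\cdot y'+au'+a'u .\]
For a cone $C$, put $C^*=\{\xi:\langle\xi,\xi'\rangle\geq0\text{ for all }\xi'\in C\}$. Let $C_0$ be the convex cone generated by
\[(0,1,0),\quad(0,0,1),\quad \xi_i=(y_i,\,1,\,2r_i^2-|y_i|^2),\quad \omega_k=(-\eta_k/2,\,0,\,b_k-\eta_k\cdot c).\]
We have
\begin{gather*}
\langle\xi_i,\xi_j\rangle=2r_i^2+2r_j^2-|z_i-z_j|^2,\qquad \langle\omega_k,\omega_l\rangle=\tfrac12\,\eta_k\cdot\eta_l,\\
\langle\omega_k,(y,1,u)\rangle=b_k-\eta_k\cdot(c+y).
\end{gather*}
Moreover, the last two coordinates of every generator are nonnegative. Hence any two generators have a nonnegative product, that is, $C_0\subset C_0^*$.

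Let $U_1,\dots,U_N$, with $N=2^{n+1}$, be the cones in which $a,u\geq0$ and $y$ lies in a given closed coordinate orthant. Each of them satisfies $U_s\subset U_s^*$. Define
\[C_s=C_{s-1}+(C_{s-1}^*\cap U_s),\qquad s=1,\dots,N.\]
Duals, intersections and sums of polyhedral cones are polyhedral, so each $C_s$ is polyhedral. By induction, $C_s\subset C_s^*$.

We claim that $C=C_N$ equals $C^*$. Let $\xi\in C^*$. Pairing $\xi$ with $(0,1,0)$ and $(0,0,1)$ shows that its last two coordinates are nonnegative, so $\xi\in U_s$ for some $s$. Since $C^*\subset C_{s-1}^*$, we get $\xi\in C_s\subset C$.

\smallskip\noindent\emph{The potential.} The slice $\{(y,u):(y,1,u)\in C\}$ is a polyhedron. It contains $(0,0)$, lies in $u\geq0$, and is stable under increasing $u$. So it is the epigraph of a polyhedral convex function $f$ with $f(0)=0$. Adding small multiples of $(0,1,0)$, we see that every vector of $C$ is a limit of positive multiples of vectors of $C$ with $a=1$. Therefore $C=C^*$ gives
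\[u\geq f(y)\iff u+f(y')+2y\cdot y'\geq0\ \text{ for all } y'.\]
This is exactly \eqref{dual} for the function $\psi(c+y)=f(y)+|y|^2$, which is thus a potential with center $c$. Since $\xi_i\in C$, we have $\psi(z_i)\leq2r_i^2$. Since $\omega_k\in C^*$, the function $\psi$ is finite only at points of $D$.
\end{proof}

\subsection{The Completion}

For a finite set $X$ of diameter at most $2$, let $V(X)$ be the set of points of $X$ that are at distance $2$ from at least two points of $X$. Such a point is the endpoint of two diameters of any body of constant width that contains $X$, and hence it is a singular point of that body.

\begin{teo}\label{main}
Let $n\geq2$, and let $X\subset\R^n$ be a nonempty finite set of diameter at most $2$. Then $X$ is contained in a peabody $K$ of constant width $2$ whose set of singular points is exactly $V(X)$. The pods of $K$ are polyhedral, and $K$ is the convex hull of their peas.
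\end{teo}

\begin{proof}
Put $V=V(X)$ and let $0<\varepsilon<1$. To each $v\in X$ we assign a pea containing $v$:
\begin{itemize}
\item $(v,1)$, if $v\in V$;
\item $(v+\varepsilon(w-v)/2,\,1-\varepsilon)$, if $w$ is the only point of $X$ at distance $2$ from $v$;
\item $(v,1-\varepsilon)$, if no point of $X$ is at distance $2$ from $v$.
\end{itemize}
Call these peas $z_1,\dots,z_m$. If two points of $X$ are at distance $2$, each center has moved towards the other by the radius of its pea, so $|x_i-x_j|=r_i+r_j$. For all other pairs, $|x_i-x_j|<r_i+r_j$ when $\varepsilon$ is small. We fix such an $\varepsilon$.

Choose affine functions $\ell_1,\dots,\ell_q$ on $\R^n$ with $\conv V=\{x:\ell_k(x)\leq0\text{ for all }k\}$. If $V$ is empty, take the constant function $1$. Put $\ell_0=0$ and
\[D=\{(x,r): r+\sigma\ell_k(x)\leq1\text{ for } k=0,\dots,q\}.\]
For small $\sigma>0$, the polyhedron $D$ contains all the $z_i$, and its normals $(\sigma\nabla\ell_k,1)$ have positive inner products. Let $\psi$ be the potential given by Lemma \ref{complete}. Its center has height at least $1-\varepsilon$, and $\psi=+\infty$ for $r>1$. By Lemma \ref{assemble}, $K=K(\psi)$ is a peabody with polyhedral pods. Their peas lie in $K$ and cover its boundary, so $K$ is their convex hull.

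For every $z\in Z(\psi)$ we have $|z-z_i|^2\leq\psi(z)+\psi(z_i)\leq2r^2+2r_i^2$. By \eqref{id}, $|x-x_i|\leq r+r_i$. So each point of $B(z_i)$ is within distance $2$ of all points of $K$. Consequently $B(z_i)\subset K$, and $X\subset K$.

It remains to see that every singular point $x$ of $K$ belongs to $V$. By Lemma \ref{assemble}, $\psi(x,1)=2$. Then $(x,1)\in D$, so $x$ is a convex combination $\sum_{v\in V}t_vv$. The convexity of $\psi(z)-|z|^2$ yields
\[2=\psi(x,1)\leq\sum_vt_v\,\psi(v,1)-\sum_vt_v|v-x|^2\leq2-\sum_vt_v|v-x|^2 .\]
Hence $x\in V$.
\end{proof}

Once the center has been found, the construction takes $2^{n+1}$ steps. Each step dualizes a polyhedral cone, intersects it with an orthant and adds the result to the cone. The pods are then read off from the faces of the last cone.

\begin{cor}
For every $n\geq2$, smooth peabodies with polyhedral pods are dense, in the Hausdorff metric, among all bodies of constant width $2$ in $\R^n$.
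\end{cor}

\begin{proof}
Given a body $L$ of constant width and $\varepsilon>0$, choose a finite set $X$ in the interior of $L$ with $h_{\conv X}\geq h_L-\varepsilon$ on the unit sphere. Then $V(X)$ is empty, so the peabody $K$ of Theorem \ref{main} is smooth. We have $h_K\geq h_L-\varepsilon$, and therefore also
\[h_K(\theta)=2-h_K(-\theta)\leq 2-h_L(-\theta)+\varepsilon=h_L(\theta)+\varepsilon.\qedhere\]
\end{proof}

\section{Self-Dual Polytopes and Roberts' Body in Every Dimension}

The potential of Lemma \ref{complete} depends on a choice of coordinates. For the regular simplex, and for the strongly self-dual polytopes of Lov\'asz \cite{L}, there is a canonical potential. When scaled to diameter $2$, these are the polytopes whose vertices $v_0,\dots,v_m$ satisfy, for some $\tau>0$,
\begin{equation}\label{ssd}
|v_i|^2=2-\tau^2,\qquad \conv\{v_0,\dots,v_m\}=\{x: x\cdot v_i\geq-\tau^2\text{ for all }i\}.
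\end{equation}

\begin{teo}\label{selfdual}
Every polytope in $\R^n$ satisfying \eqref{ssd} lies in a peabody that has the same group of symmetries and whose singular points are exactly the vertices of the polytope.
\end{teo}

\begin{proof}
Let $c=(0,1+\tau)$ and $y_i=(v_i,-\tau)$, and let $\Gamma$ be the convex cone generated by the $y_i$. Since $(x,-\tau)\cdot y_i=x\cdot v_i+\tau^2$ and the origin is interior to the polytope, \eqref{ssd} says that $\Gamma$ is self-dual for the usual inner product. Define $\psi(z)=|z-c|^2$ on $c+\Gamma$, and $\psi=+\infty$ elsewhere. We have
\[\sup_{y'\in\Gamma}\big(|y-y'|^2-|y'|^2\big)=|y|^2+\sup_{y'\in\Gamma}(-2y\cdot y')=\psi(c+y).\]
So $\psi$ is a potential with center $c$, and Theorem \ref{direction} applies with $T=1+\tau$.

Let $z=c+\sum p_iy_i\in Z(\psi)$ with $p_i\geq0$, and put $S=\sum p_i$. Then $r=1+\tau-\tau S$. Since $|y_i|=\sqrt2$, we also have $\sqrt2\,r=|z-c|\leq\sqrt2\,S$. It follows that $S\geq1$, and so $r\leq1$. If $r=1$, then $S=1$ and equality holds in the triangle inequality, so $z=(v_i,1)$ for some $i$. Conversely, each $(v_i,1)$ belongs to $Z(\psi)$.

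By Lemma \ref{assemble}, $K(\psi)$ is a peabody that contains the polytope and can be singular only at the $v_i$. Each vertex $v_j$ satisfies at least $n$ of the equations $v_j\cdot v_i=-\tau^2$, which mean $|v_i-v_j|=2$. So each vertex is singular. A symmetry of the polytope fixes the origin and preserves $\psi$, and a symmetry of $K(\psi)$ permutes its singular points.
\end{proof}

\subsection{The Regular Simplex}

Let $v_0,\dots,v_n$ be the vertices of a regular simplex with edges of length $2$, centered at the origin. It satisfies \eqref{ssd} with $\tau^2=2/(n+1)$, and $v_i\cdot v_j=-\tau^2$ for $i\neq j$. The vectors $y_i$ are now orthogonal, so $|z-c|=\sqrt2\,|p|$, where $p=(p_0,\dots,p_n)$. Theorem \ref{selfdual} takes the following form.

\begin{cor}\label{simplex}
For every $n\geq2$, let $\mathcal R_n$ be the convex hull of the balls with center $\sum p_iv_i$ and radius $1-|p|$, where
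\[p_0,\dots,p_n\geq0,\qquad |p|+\sqrt{\tfrac2{n+1}}\,\Big(\sum_ip_i-1\Big)=1 .\]
Then $\mathcal R_n$ is a peabody of constant width $2$. It contains the regular simplex, has the same symmetries, and is smooth except at the $n+1$ vertices.
\end{cor}

Two of these peas are opposite exactly when $p\cdot p'=0$, that is, when $p$ and $p'$ have disjoint supports. Nonnegative vectors with disjoint supports play a similar role in \cite{ABNPR}. For a nonempty proper subset $I\subset\{0,\dots,n\}$, let $P_I$ be the pod of the peas with $p_i=0$ for $i\notin I$. The confocal pairs of $\mathcal R_n$ are then the pairs $P_I,P_{I^c}$.

Let $k=|I|\geq 2$, and let $m_I$ be the barycenter of $\{v_i:i\in I\}$, so that $|m_I|^2=2/k-\tau^2$. On $P_I$ we have $r=1+\tau-\tau\,x\cdot m_I/|m_I|^2$. The pod $P_{I^c}$ has a pea centered on the line $\R m_I$. By \eqref{conf}, the centers of $P_I$ therefore lie on a quadric of revolution with axis $\R m_I$ and eccentricity
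\[\frac{\tau}{|m_I|}=\sqrt{\frac{k}{n+1-k}} .\]
This is an ellipsoid, a paraboloid or a hyperboloid according as $2k$ is less than, equal to or greater than $n+1$. For $n=3$ and $k=2$ we get the confocal parabolas of Roberts' body \cite[Section 5]{AMO}. For $n=4$ and $k=2,3$ we get the ellipses and hyperboloids of \cite{AMO4}, with eccentricities $\sqrt{2/3}$ and $\sqrt{3/2}$.

\subsection{Uniqueness}

In dimension three, each pair of opposite edges can be given its own pair of conics \cite{AMO}. In higher dimensions the pod of a face must contain the pods of its subfaces, and this leaves no freedom.

\begin{teo}\label{unique}
Let $n\geq4$, and let $K$ be a body of constant width $2$. Suppose that for each $I\subset\{0,\dots,n\}$ with $2\leq|I|\leq n-1$ there is a pod $Q_I$ of peas contained in $K$, such that:
\begin{enumerate}[1)]
\item $Q_I$ contains $(v_i,1)$ for all $i\in I$, and also a pea of positive radius;
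\item $Q_I\subset Q_J$ whenever $I\subset J$;
\item $Q_I$ and $Q_{I^c}$ are confocal;
\item each diameter of $K$ is a chord of one of these pairs or ends at some $v_i$.
\end{enumerate}
Then $K=\mathcal R_n$.
\end{teo}

\begin{proof}
We first show that $Q_I\subset P_I$. Let $A_I$ be the affine hull of $Q_I$. By 1), $\dim A_I\geq|I|$, and by Lemma \ref{orth} a) equality holds. The vectors $(v_i-v_j,0)$ with $i,j$ both in $I$ or both in $I^c$ have as orthogonal complement the plane spanned by $(m_I,0)$ and $(0,1)$. Hence the direction space of $A_I$ is spanned by the vectors $(v_i-v_j,0)$ with $i,j\in I$, and by one vector $w_I$ in this plane.

The vectors $w_I$ and $w_{I^c}$ are orthogonal and lie in the same plane. By 1), neither has height zero, so neither is parallel to the $r$-axis. We may therefore take $w_I=(m_I,-\tau_I)$, and then $A_I$ meets the $r$-axis only at $(0,1+\tau_I)$. By 2), $\tau_I=\tau_J$ whenever $I\subset J$. Since $n\geq4$, any two of our index sets are joined by a chain of inclusions, so all the $\tau_I$ equal one number $t$. From $w_I\cdot w_{I^c}=0$ and $m_I\cdot m_{I^c}=-\tau^2$ we obtain $t=\pm\tau$.

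The vectors $(v_i,-t)$ are orthogonal and have length $\sqrt2$. Write a pea $z\in Q_I$ as
\[z=(0,1+t)+\sum_{i\in I}p_i(v_i,-t),\]
and put $p_j=0$ for $j\notin I$. By \eqref{id}, for every index $i$,
\[(r+1)^2-|x-v_i|^2=2r^2-2|p|^2+4p_i .\]
For $i\notin I$ the left side vanishes by 3). Also $r\geq0$, because $B(z)\subset K$. So $r=|p|$. For $i\in I$ the left side is nonnegative, because $K$ contains $B(z)$ and $v_i$. So $p_i\geq0$. With $S=\sum p_i$ we get $1+t-tS=r\leq S$, and since $1+t>0$, this gives $S\geq1$. If $t$ were negative, then $r=1-t(S-1)\geq1$ for every pea of $Q_I$, contrary to 1). Hence $t=\tau$ and $Q_I\subset P_I$.

Now let $h$ and $h_0$ be the support functions of $K$ and $\mathcal R_n$. If $K\neq\mathcal R_n$, the open set of unit vectors where $h<h_0$ is nonempty. Let $O$ be one of its components, and let $\theta\in O$. The diameter of $K$ parallel to $\theta$ is not a diameter of $\mathcal R_n$, so by 4) it ends at some $v_j$. This vertex cannot be the support point in the direction $-\theta$, since then $h(\theta)=2+v_j\cdot\theta\geq h_0(\theta)$. So $v_j$ is the support point in the direction $\theta$, and by continuity $j$ is the same throughout $O$.

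Let $N_j$ be the set of unit outer normals of $\mathcal R_n$ at $v_j$. Then $O$ is disjoint from $N_j$, while the boundary of $O$ lies in $N_j$. As $N_j$ is spherically convex and lies in an open hemisphere, its complement is connected. So $O$ is the whole complement, and it contains $\theta=-v_j/|v_j|$. But for this vector $h(\theta)\geq v_i\cdot\theta>v_j\cdot\theta$ when $i\neq j$, a contradiction.
\end{proof}

\section{Peabodies with Prescribed Symmetries}

In view of Theorem \ref{selfdual} and of \cite[Section 6]{AMO}, one would like the peabody of Theorem \ref{main} to keep all the symmetries of $X$. For arbitrary completions this is easy to arrange by Minkowski averaging. For peabodies there is an obstruction, which holds even when the pods are not polyhedral and the peas are not contained in the body.

\begin{teo}\label{shadow}
Let $K\subset\R^n$ be a peabody whose orthogonal projection onto a linear subspace $W$ is the unit ball of $W$. If $k=\dim W>(n+1)/2$, then all diameters of $K$ parallel to $W$ have the same midpoint.
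\end{teo}

\begin{proof}
For a unit vector $\theta\in W$, the diameter parallel to $\theta$ has endpoints $t(\theta)\pm\theta$, where $t(\theta)\in W^\perp$ depends continuously on $\theta$. Fix one of the confocal pairs $P,P'$ of $K$. Let $\Theta$ be the set of those $\theta$ for which $\phi(z,z')=t(\theta)+\theta$ and $\phi(z',z)=t(\theta)-\theta$ for some $z\in P$ and $z'\in P'$, and choose such peas for each $\theta\in\Theta$. Their centers are $x=t(\theta)+r\theta$ and $x'=t(\theta)-r'\theta$.

Take $\theta_i,\theta_j\in\Theta$, with peas $z_i,z_i'$ and $z_j,z_j'$. Squaring the equation $|x_i-x_j'|=r_i+r_j'$, we find
\begin{equation}\label{mob}
|t(\theta_i)-t(\theta_j)|^2=r_i\,r_j'\,|\theta_i-\theta_j|^2 .
\end{equation}
If one of the chosen peas has height zero, then $t$ is constant on $\Theta$ by \eqref{mob}.

Suppose that all the heights are nonzero, and that $\Theta$ contains $k+1$ affinely independent points. The square matrix $M$ with rows $(1,\theta_i)$ is then invertible. So the matrix
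\[\big(|\theta_i-\theta_j|^2\big)=2M\,\mathrm{diag}(1,-1,\dots,-1)\,M^{\mathsf T}\]
has rank $k+1$, and by \eqref{mob} the same is true of $\big(|t(\theta_i)-t(\theta_j)|^2\big)$. But a matrix of squared distances of points of $W^\perp$ has rank at most $n-k+2$, which is less than $k+1$.

Thus, for each of the finitely many ordered pairs, either $t$ is constant on $\Theta$ or $\Theta$ lies in an affine hyperplane of $W$. The sets $\Theta$ cover the unit sphere of $W$, so $t$ takes finitely many values on a dense subset of this sphere. Since $t$ is continuous and $k\geq2$, it is constant.
\end{proof}

\begin{cor}
Let $n\geq4$, and let $g$ be the linear map that fixes $e_n$ and reverses $e_1,\dots,e_{n-1}$. The set $X=\{\pm e_1,\ \pm e_2+\sqrt2\,e_n\}$ has diameter $2$ and is invariant under $g$, but no peabody containing $X$ is invariant under $g$.
\end{cor}

\begin{proof}
If a body $K$ of constant width is invariant under $g$, then $h_K(\theta)=h_K(-\theta)=1$ for all unit vectors $\theta$ in $W=e_n^\perp$. So $K$ projects onto the unit ball of $W$, and $\dim W=n-1>(n+1)/2$. If $X\subset K$, then $K$ has two diameters parallel to $W$ with midpoints $0$ and $\sqrt2\,e_n$. By Theorem \ref{shadow}, $K$ is not a peabody.
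\end{proof}

The bound on $k$ in Theorem \ref{shadow} is sharp for every $n\geq3$. Indeed, the symmetry of $\mathcal R_n$ that exchanges $v_0$ with $v_1$, $v_2$ with $v_3$, and so on, reverses a subspace $W$ of dimension $\lfloor(n+1)/2\rfloor$. The projection of $\mathcal R_n$ onto $W$ is then the unit ball, while the diameters $v_0v_1$ and $v_2v_3$ are parallel to $W$ and have different midpoints. In $\R^3$ the obstruction disappears. We do not know whether every finite subset of $\R^3$ of diameter $2$ lies in a peabody that keeps all of its symmetries.

\end{document}
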